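\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\ww}{\mathbf w}
\newcommand{\dimH}{\dim_{\HH}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The joint spectrum of Mahler's exponents in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

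\begin{abstract}
Let $n\geq 2$. Mahler's exponent $\omega_d(\xi)$ measures how small integer polynomials of degree at most $d$ can be at a point $\xi\in\R^n$. If the coordinates of $\xi$ are algebraically independent, then the sequence $(\omega_d(\xi))_{d\geq1}$ is non-decreasing and $\omega_d(\xi)\geq\binom{n+d}{n}-1$. We prove that there is no other restriction. Every such sequence $(w_d)$ occurs, and it occurs at the same time as the sequence of exponents of approximation by hypersurfaces. The points concerned form a set of Hausdorff dimension $n-1+\inf_d\binom{n+d}{n}/(w_d+1)$. This solves the several-variable form of Bugeaud's Main Problem in the case of equal sequences. We deduce it from a stronger result on irreducible polynomials of exact degree $d$, in which no monotonicity is required.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\xi\in\R^n$ and let $d$ be a positive integer. Denote by $\omega_d(\xi)$ the supremum of the real numbers $w$ such that
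\begin{equation}\label{mahler}
0<|P(\xi)|<H(P)^{-w}
\end{equation}
for infinitely many integer polynomials $P$ in $n$ variables of total degree at most $d$. Here $H(P)$ is the largest absolute value of a coefficient of $P$. Instead of asking for a small value, one may ask that $\xi$ be close to the real zero set $Z(P)$. The exponent $\omega_d^*(\xi)$ is obtained on replacing \eqref{mahler} by
\begin{equation}\label{koksma}
0<\dist(\xi,Z(P))<H(P)^{-w-1}.
\end{equation}
For $n=1$ these are the exponents of Mahler \cite{Mahler} and Koksma \cite{Koksma}. The mean value theorem gives $\omega_d^*(\xi)\leq\omega_d(\xi)$. Our subject is the question of which values these exponents can take in all degrees at once.

\medskip

\noindent{\bf Notation.}
We write $\RR_d$ for the space of real polynomials in $n$ variables of total degree at most $d$, and $\PP_d$ for the lattice of integer polynomials in $\RR_d$. We put
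\[
N_d=\dim\RR_d=\binom{n+d}{n}.
\]
The Euclidean norm is denoted by $\|\cdot\|$, and for a polynomial it refers to the coefficient vector. The exponents do not change if $H(P)$ is replaced by $\|P\|$. Irreducible polynomials are irreducible over $\Z$, so their content is $1$, while divisibility is understood over $\Q$. We call a point \emph{free} if its coordinates are algebraically independent over $\Q$. Lebesgue measure is denoted by $|\cdot|$ and Hausdorff dimension by $\dimH$. The dependence of the constants in $\ll$, $\gg$ and $\asymp$ is specified where they are used.

\subsection{One variable}
If $\xi\in\R$ is transcendental, the box principle gives $\omega_d(\xi)\geq d$. Sprind\v zuk \cite{Sprindzuk} proved that equality holds for almost all $\xi$. The larger values of a single exponent are described by the following result, due to Baker--Schmidt \cite{BakerSchmidt} for $\omega_d^*$ and to Bernik \cite{Bernik} for $\omega_d$.

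\begin{theorem}\label{BSB}
For $d\geq1$ and $w\geq d$,
\[
\dimH\{\xi\in\R:\omega_d^*(\xi)\geq w\}=\dimH\{\xi\in\R:\omega_d(\xi)\geq w\}=\frac{d+1}{w+1}.
\]
\end{theorem}

Prescribing several exponents is harder, since a very good approximation in one degree has to be produced without causing unwanted ones in other degrees. The Main Problem of Bugeaud's monograph \cite[Chapter~3]{Bugeaud} asks for numbers with prescribed sequences $(\omega_d)$ and $(\omega_d^*)$. In the case of equal sequences, it asks whether every non-decreasing sequence with $w_d\geq d$ is attained by both exponents. The classical approach comes from Schmidt's proof that $T$-numbers exist \cite{SchmidtT} and was developed by R.~C.~Baker \cite{RCBaker} and Bugeaud \cite{Bugeaud03}. It rests on the theorems of Wirsing and Schmidt on approximation to algebraic numbers, and it applies when $w_d$ grows at least like $d^3$.

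\subsection{Several variables}
In 1987, Yu \cite{Yu} extended Mahler's classification to $n$ variables. A free point is an $S$-point if $\omega_d/N_d$ is bounded, a $U$-point if some $\omega_d$ is infinite, and a $T$-point otherwise. Schmidt studied this classification further in \cite{Schmidt06}, and approximation by hypersurfaces as in \eqref{koksma} in \cite{Schmidt07}. For a free point, the definition and the box principle show that the numbers $w_d=\omega_d(\xi)$ satisfy
\begin{equation}\label{admissible}
w_1\leq w_2\leq w_3\leq\cdots,\qquad N_d-1\leq w_d\leq\infty\quad(d\geq1).
\end{equation}
The problem above therefore takes the following form.

\begin{problem}\label{mainproblem}
Let $(w_d)_{d\geq1}$ satisfy \eqref{admissible}. Is there a free point $\xi\in\R^n$ with $\omega_d(\xi)=\omega_d^*(\xi)=w_d$ for every $d$? What is the Hausdorff dimension of the set of such points?
\end{problem}

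For fixed $d$, inequality \eqref{mahler} is a problem of dual approximation on the manifold parametrised by the non-constant monomials of degree at most $d$. The theorem of Kleinbock and Margulis \cite{KM} thus gives $\omega_d(\xi)=N_d-1$ for almost all $\xi$. The theorem of Dickinson and Dodson \cite{DD} gives
\begin{equation}\label{DDbound}
\dimH\{\xi\in\R^n:\omega_d(\xi)\geq w\}\geq n-1+\frac{N_d}{w+1}\qquad(w\geq N_d-1),
\end{equation}
and a version for Hausdorff measure is contained in \cite{BDV}. Kristensen, Pedersen and Weiss \cite{KPW} applied the theory of approximation on manifolds to Yu's classification. These results give no upper bound for the other exponents of a point once one of its exponents is large. For $n\geq2$ we know of no earlier answer to Problem~\ref{mainproblem} except for the minimal sequence $w_d=N_d-1$.

In this paper we solve Problem~\ref{mainproblem} for every $n\geq2$ and every sequence. The results are stated in Sections~\ref{results} and~\ref{lines}.

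\section{The joint spectrum in several variables}\label{results}

From now on $n\geq2$. For a sequence $\ww=(w_d)_{d\geq1}$ with $N_d-1\leq w_d\leq\infty$ we put
\[
\sigma(\ww)=\inf_{d\geq1}\frac{N_d}{w_d+1}\in[0,1].
\]

\subsection{Bounded degree}
Let $E(\ww)$ be the set of free points $\xi\in\R^n$ with $\omega_d(\xi)=\omega_d^*(\xi)=w_d$ for all $d\geq1$.

\begin{theorem}\label{thm1}
Let $n\geq2$. A sequence $\ww$ equals $(\omega_d(\xi))_{d\geq1}$ for some free point $\xi\in\R^n$ if and only if it satisfies \eqref{admissible}. In that case, for every non-empty open set $U\subseteq\R^n$,
\[
\dimH(E(\ww)\cap U)=n-1+\sigma(\ww).
\]
\end{theorem}

Thus the bound \eqref{DDbound} for the most restrictive degree is still attained when all exponents are fixed exactly. We record what this gives in each of Yu's classes.

\begin{corollary}\label{cor1}
Let $n\geq2$.
\begin{itemize}
\item[(i)] For every real $\theta\geq1$, the $S$-points with $\omega_d+1=\omega_d^*+1=\theta N_d$ for all $d$ form a set of dimension $n-1+1/\theta$.
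\item[(ii)] Let $1\leq\theta_1\leq\theta_2\leq\cdots$ be real numbers tending to infinity, however slowly. The $T$-points with $\omega_d+1=\omega_d^*+1=\theta_dN_d$ for all $d$ form a set of dimension $n-1$.
\item[(iii)] For every $m\geq1$, the $U$-points with $\omega_m^*=\infty$ and $\omega_d=\omega_d^*=N_d-1$ for all $d<m$ form a set of dimension $n-1$.
\end{itemize}
\end{corollary}

\subsection{Exact degree and irreducibility}
Define $\omega_{=d}(\xi)$ and $\omega_{=d}^*(\xi)$ by restricting \eqref{mahler} and \eqref{koksma} to irreducible polynomials of degree exactly $d$. For $n=1$ these exponents are studied in \cite{Schleischitz}. Let $E_{=}(\ww)$ be the set of free points with $\omega_{=d}(\xi)=\omega_{=d}^*(\xi)=w_d$ for all $d\geq1$. The next theorem shows that, from the generic values upwards, the different degrees are independent of each other.

\begin{theorem}\label{thm2}
Let $n\geq2$ and let $\ww$ be any sequence, not necessarily monotonic, with $N_d-1\leq w_d\leq\infty$ for all $d$. For every non-empty open set $U\subseteq\R^n$,
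\[
\dimH(E_{=}(\ww)\cap U)=n-1+\sigma(\ww).
\]
\end{theorem}

For example, a point of the plane can be approximable to every order by irreducible curves of each even degree, and only to the generic order by irreducible curves of each odd degree.

\section{Remarks on approximation along lines}\label{lines}

Write points of $\R^n$ as $(y,x)$ with $y=(y_1,\dots,y_{n-1})\in\R^{n-1}$ and $x\in\R$. Only the last coordinate has to be constructed. The others can be chosen at random, before the sequence is given.

\begin{theorem}\label{thm3}
Let $n\geq2$. Almost every $y\in\R^{n-1}$ has the following property. For every sequence $\ww$ with $N_d-1\leq w_d\leq\infty$ and every interval $I\subseteq\R$ of positive length, the set
\[
\{x\in I:(y,x)\in E_{=}(\ww)\}
\]
is non-empty and has Hausdorff dimension at least $\sigma(\ww)$.
\end{theorem}

As in \cite{SchmidtT,RCBaker,Bugeaud03}, the proof introduces one good approximation $Q$ at a time and has to exclude all others. We do this without the Subspace Theorem. For most $Q$ in a suitable family, a polynomial not divisible by $Q$ cannot be very small along the whole hypersurface $Z(Q)$ (Lemma~\ref{regular}). Quantitative non-divergence, applied modulo the multiples of $Q$, turns this into an almost optimal lower bound at most points near $Z(Q)$ (Proposition~\ref{relative}). That bound is uniform in $Q$ and in the distance from $Z(Q)$, so this distance can be chosen freely.

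\begin{remark}
The argument needs $Z(Q)$ to have positive dimension, and it gives nothing for $n=1$. We do not treat the problem of prescribing two different sequences $(\omega_d)$ and $(\omega_d^*)$. The upper bounds for the dimension use the condition on $\omega_d^*$. For the larger set on which only $(\omega_d)$ is prescribed, we obtain the lower bound alone.
\end{remark}

\section{Hausdorff dimension and quantitative non-divergence}\label{tools}

We collect the known results used in the proofs. Let $\HH^s$ denote $s$-dimensional Hausdorff measure. The first lemma is a standard consequence of the mass distribution principle, see \cite[Section~4.1]{Falconer}. The second follows from \cite[Theorem~7.7]{Mattila}.

\begin{lemma}\label{cantor}
Let $\II_0,\II_1,\dots$ be finite families of compact intervals, where $\II_0$ has one member and each member of $\II_k$ lies in a member of $\II_{k-1}$. Suppose that each member of $\II_{k-1}$ contains $m_k\geq2$ members of $\II_k$, separated by gaps of length at least $\lambda_k$, where $0<\lambda_{k+1}<\lambda_k$. Then
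\[
\dimH\bigcap_{k}\bigcup_{J\in\II_k}J\ \geq\ \liminf_{k\to\infty}\frac{\log(m_1\cdots m_k)}{-\log(m_{k+1}\lambda_{k+1})}.
\]
\end{lemma}

\begin{lemma}[Slicing]\label{slicing}
Let $E\subseteq\R^{n-1}\times\R$. Suppose that $\{x:(y,x)\in E\}$ is non-empty and has dimension at least $\sigma$ for all $y$ in a set of positive measure. Then $\dimH E\geq n-1+\sigma$.
\end{lemma}

We also use Gelfond's inequality \cite[Lemma~1.6.11]{BG}: if $P_1\cdots P_k\in\RR_d\setminus\{0\}$ and $k\leq d+1$, then
\begin{equation}\label{gelfond}
\|P_1\cdots P_k\|\asymp_{n,d}\|P_1\|\cdots\|P_k\|.
\end{equation}

Let $C\geq1$ and $\alpha>0$. Following \cite{KM}, a continuous function $f$ is \emph{$(C,\alpha)$-good} on $V\subseteq\R^n$ if
\[
|\{z\in B:|f(z)|<\epsilon\}|\leq C\Big(\frac{\epsilon}{\sup_B|f|}\Big)^{\alpha}|B|
\]
for every open ball $B\subseteq V$ and every $\epsilon>0$. This property is preserved by scalar multiplication and by taking maxima of absolute values. If $|f|\leq|g|\leq A|f|$ and $f$ is $(C,\alpha)$-good, then $g$ is $(CA^\alpha,\alpha)$-good. The next lemma is Brudnyi's inequality \cite[Theorem~1.2]{Brudnyi} for plurisubharmonic functions, applied to a normalisation of $\log|f|$.

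\begin{lemma}[Brudnyi]\label{brudnyi}
Let $V$ be the ball of radius $L$ about the origin in $\R^n$, and $V'$ the ball of radius $4L$ about the origin in $\C^n$. If $f$ is holomorphic on $V'$ and $\sup_{V'}|f|\leq A\sup_V|f|$, then $f$ is $(C,\alpha)$-good on $V$, with $C$ and $\alpha$ depending only on $n$ and $A$.
\end{lemma}

Finally we state \cite[Theorem~4.1]{KM}. For a ball $B$, the concentric ball with $t$ times the radius is denoted by $tB$.

\begin{theorem}[Kleinbock--Margulis]\label{KMthm}
Let $B\subset\R^n$ be an open ball and let $\rho>0$. Let $\mathcal S$ be a partially ordered set whose chains have at most $N$ elements. For $s\in\mathcal S$ let $\psi_s\geq0$ be $(C,\alpha)$-good on $3^NB$ with $\sup_B\psi_s\geq\rho$. Suppose that at each point of $3^NB$ only finitely many $\psi_s$ are smaller than $\rho$. Let $\epsilon>0$. Then, for all $z\in B$ outside a set of measure $\ll_{n,N}C(\epsilon/\rho)^\alpha|B|$, there is a possibly empty chain $\Sigma\subseteq\mathcal S$ such that
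\begin{itemize}
\item $\epsilon\leq\psi_s(z)\leq\rho$ for all $s\in\Sigma$;
\item $\psi_s(z)\geq\rho$ for all $s\notin\Sigma$ that are comparable with every element of $\Sigma$.
\end{itemize}
\end{theorem}

\section{Proofs of Theorems}

\subsection{Non-divergence modulo a subspace}
In the following proposition the linear forms may be arbitrarily small on the subspace $K$, and the hypotheses concern single vectors only. Both features have precedents. Non-divergence relative to a destabilising flag appears in work of Breuillard and de Saxc\'e \cite{BdS,deSaxce}. Huang \cite{Huang} proved that only the first-order condition is needed in Kleinbock's extremality criterion for affine subspaces \cite{Kleinbock}.

\begin{proposition}\label{relative}
Let $B\subset\R^n$ be an open ball. For $z\in3^NB$ let $\varphi_z$ be a linear form on $\R^N$, and suppose that $z\mapsto\varphi_z(v)$ is $(C,\alpha)$-good on $3^NB$ for every $v\in\R^N$. Let $K$ be a subspace of $\R^N$, and let $T\geq1$ and $0<c\leq1$ be such that
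\begin{align}
\|v\|&\geq cT&&\text{for all non-zero }v\in\Z^N\cap K,\label{hypa}\\
\sup_{z\in B}|\varphi_z(v)|&\geq c\min\{\|v\|,T\}^{1-N}&&\text{for all }v\in\Z^N\setminus K.\label{hypb}
\end{align}
\begin{itemize}
\item[(i)] For all $X,\delta>0$, the set of $z\in B$ for which some $v\in\Z^N\setminus K$ satisfies
\begin{equation}\label{box}
\|v\|\leq\delta X,\qquad|\varphi_z(v)|\leq\delta X^{1-N}
\end{equation}
has measure $\ll\delta^\alpha|B|$.
\item[(ii)] For all $\epsilon,\eta>0$, the set of $z\in B$ for which some $v\in\Z^N\setminus K$ satisfies $|\varphi_z(v)|<\eta\|v\|^{1-N-\epsilon}$ has measure $\ll\eta^{\alpha/N}|B|$.
\end{itemize}
The implied constants depend only on $n,N,C,\alpha,c$ and, in {\rm(ii)}, on $\epsilon$.
\end{proposition}

\begin{proof}
Define $h_z:\R^N\to\R^{N+1}$ by $h_z(v)=(v/X,\,X^{N-1}\varphi_z(v))$. Let $\Gamma$ be a primitive subgroup of $\Z^N$ of rank $r$, and let $b_1,\dots,b_r$ be an orthonormal basis of its real span. The covolume of $h_z(\Gamma)$ is
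\[
\psi_\Gamma(z)=X^{-r}\det\Gamma\cdot\Big(1+X^{2N}\sum_{i=1}^r\varphi_z(b_i)^2\Big)^{1/2},
\]
with $\psi_{\{0\}}=1$. By the properties of good functions listed above, $\psi_\Gamma$ is $(C',\alpha)$-good on $3^NB$, where $C'=C(N+1)^{\alpha/2}$. Put $M(\Gamma)=\sup_B\psi_\Gamma$.

We claim that there is $\rho\in(0,1]$, depending only on $N$ and $c$, such that
\begin{equation}\label{outside}
M(\Gamma)\geq\rho\qquad\text{whenever }\Gamma\not\subseteq K.
\end{equation}
Let $v$ be a shortest vector of $\Gamma\setminus K$ and put $\nu=\min\{\|v\|,T\}$. By \eqref{hypa}, every non-zero vector of $\Gamma$ has norm at least $c\nu$. The last successive minimum of $\Gamma$ is at least $\|v\|$, because $r$ independent vectors of $\Gamma$ cannot all lie in $K$. Minkowski's second theorem gives
\[
\det\Gamma\gg\nu^{r-1}\|v\|\geq\nu^r.
\]
Moreover $\sum_i\varphi_z(b_i)^2\geq\varphi_z(v)^2/\|v\|^2$. Together with \eqref{hypb}, this yields
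\[
M(\Gamma)\gg\max\big\{(\nu/X)^r,\ (X/\nu)^{N-r}\big\}\geq1,
\]
and \eqref{outside} follows.

Among the primitive subgroups contained in $K$, including $\{0\}$, choose $\Gamma_0$ with $M(\Gamma_0)$ minimal. This is possible because $\psi_\Gamma\geq X^{-r}\det\Gamma$ and only finitely many subgroups have determinant below a given bound. We have $0<M(\Gamma_0)\leq1$. Let $\mathcal S$ be the set of primitive subgroups strictly containing $\Gamma_0$, ordered by inclusion, and put $\tilde\psi_\Gamma=\psi_\Gamma/M(\Gamma_0)$. Then $\sup_B\tilde\psi_\Gamma\geq\rho$ for all $\Gamma\in\mathcal S$, by minimality if $\Gamma\subseteq K$ and by \eqref{outside} otherwise. Hence Theorem~\ref{KMthm} applies to the functions $\tilde\psi_\Gamma$.

In proving (i) we may assume that $2\delta\leq\rho$. Take $\epsilon=2\delta$ in Theorem~\ref{KMthm}, let $z\in B$ lie outside the exceptional set, and let $\Gamma_1\subset\dots\subset\Gamma_l$ be the chain attached to $z$. Note that $\tilde\psi_{\Gamma_i}(z)\leq1$ for $0\leq i\leq l$. Given $v\in\Z^N\setminus K$, let $i\geq0$ be the largest index with $v\notin\Gamma_i$. Let $\Gamma$ be the smallest primitive subgroup containing $\Gamma_i$ and $v$. It belongs to $\mathcal S$ and is comparable with every member of the chain. Therefore
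\[
2\delta\leq\tilde\psi_\Gamma(z)\leq\tilde\psi_{\Gamma_i}(z)\,\|h_z(v)\|\leq\|h_z(v)\|.
\]
Since \eqref{box} would give $\|h_z(v)\|\leq\sqrt2\,\delta$, this proves (i).

For (ii), put $t_j=(\eta2^{-j\epsilon})^{1/N}$ for $j\geq0$. If $2^j\leq\|v\|<2^{j+1}$ and $|\varphi_z(v)|<\eta\|v\|^{1-N-\epsilon}$, then \eqref{box} holds with $\delta=2t_j$ and $X=2^j/t_j$. It remains to apply (i) and sum over $j$.
\end{proof}

\subsection{A family of hypersurfaces}\label{family}
In Sections~\ref{family}--\ref{distribution} we fix integers $R\geq1$ and $1\leq e\leq D$. Implied constants may depend on $n,R,e,D$. Put
\[
Y=[-R,R]^{n-1},\qquad\Omega=Y\times[-R,R],\qquad L=3^{N_D}nR,
\]
and let $B\supset\Omega$ be the open ball of radius $nR$ about the origin of $\R^n$. Let $\Delta\subset\C^{n-1}$ be the polydisc $\max_i|y_i|<5L$.

Our hypersurfaces are small perturbations of the zero sets of
\[
F_\theta(y,x)=x-y_1^e-\theta,\qquad|\theta|\leq\Theta:=R+R^e.
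\]
For $0<\kappa\leq1/2$ let $\FF$ be the set of $F\in\RR_e$ such that $\|F-F_\theta\|\leq\kappa$ for some $\theta\in[-\Theta,\Theta]$. As a polynomial in $y_1$, each $F\in\FF$ has degree $e$ and a constant leading coefficient. So every $P\in\RR_D$ has a remainder $P_F$ on division by $F$ with respect to $y_1$. This remainder lies in the space
\[
\mathcal W=\{S\in\RR_D:\deg_{y_1}S<e\},
\]
and it vanishes exactly when $P$ is a multiple of $F$. Put $R_1=(5L)^e+\Theta+1$.

\begin{lemma}\label{graph}
If $\kappa$ is sufficiently small, the following hold for every $F\in\FF$.
\begin{itemize}
\item[(i)] For $y\in\Delta$, the polynomial $F(y,\cdot)$ has exactly one zero $u_F(y)$ in the disc $|x|<R_1$. The function $u_F$ is holomorphic, and it is real for real $y$. For real $y\in\Delta$ and real $x$ with $|x|\leq R_1+1$ we have $1/2\leq\partial_xF(y,x)\leq2$.
\item[(ii)] For every $P\in\RR_D$,
\begin{equation}\label{norms}
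\|P_F\|\ll\sup_{y\in Y}|P(y,u_F(y))|\leq\sup_{y\in\Delta}|P(y,u_F(y))|\ll\|P_F\|.
\end{equation}
\item[(iii)] $F$ is not a product of two non-constant real polynomials.
\item[(iv)] There are $C$ and $\alpha$, depending only on $n,R,e,D$, such that for all $P\in\RR_D$ and $r>0$ the function $(y,s)\mapsto P(y,u_F(y)+rs)$ is $(C,\alpha)$-good on $3^{N_D}B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\Delta$ and $|x|=R_1$ we have $|F_\theta|\geq1$. For $y\in\Delta$ and $|x|\leq R_1+1$, both $F-F_\theta$ and its derivative in $x$ are $O(\kappa)$. Rouch\'e's theorem now gives (i), and also
\begin{equation}\label{close}
u_F(y)=y_1^e+\theta+O(\kappa)\qquad(y\in\Delta).
\end{equation}

The linear map $S\mapsto S(y,y_1^e+\theta)$ is injective on $\mathcal W$, because a non-zero multiple of $F_\theta$ has degree at least $e$ in $y_1$. By compactness, $\sup_Y|S(y,y_1^e+\theta)|\gg\|S\|$ uniformly for $S\in\mathcal W$ and $|\theta|\leq\Theta$. By \eqref{close}, the same bound holds with $u_F(y)$ in place of $y_1^e+\theta$ once $\kappa$ is small. Since $P$ and $P_F$ agree on the graph of $u_F$, the first inequality in \eqref{norms} follows. The other two are clear.

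If $F$ were a product of two non-constant polynomials, both would have degree less than $e$ and so lie in $\mathcal W$. One of them would vanish identically on the graph of $u_F$, contrary to \eqref{norms}. This proves (iii).

For (iv), write the function as $f(y,s)=\sum_{j=0}^Df_j(y)s^j$, where $f_j(y)=\frac{r^j}{j!}(\partial_x^jP)(y,u_F(y))$. Applying \eqref{norms} to each $\partial_x^jP$, we obtain
\[
\sup_{y\in\Delta,\ |s|<4L}|f|\ll\max_j\sup_\Delta|f_j|\ll\max_j\sup_Y|f_j|\ll\sup_\Omega|f|.
\]
In the last step we used that the coefficients of a polynomial in $s$ of degree at most $D$ are bounded in terms of its maximum on $[-R,R]$. Now apply Lemma~\ref{brudnyi}.
\end{proof}

Fix such a $\kappa$. For large integers $T$ put
\[
\QQ(T)=\{Q\in\PP_e:Q/T\in\FF\},
\]
and write $u_Q=u_{Q/T}$ and $P_Q=P_{Q/T}$. Every $Q\in\QQ(T)$ satisfies $T/2\leq\|Q\|\leq(\Theta+3)T$, so $\#\QQ(T)\ll T^{N_e}$. By Lemma~\ref{graph}(iii), the primitive part of $Q$ is irreducible of degree exactly $e$.

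\subsection{Regular polynomials}
Let $c>0$. We say that $Q\in\QQ(T)$ is \emph{$c$-regular} if its content is at most $1/c$ and
\begin{equation}\label{reg}
\|P_Q\|\geq c\min\{\|P\|,T\}^{1-N_d}
\end{equation}
whenever $1\leq d\leq D$ and $P\in\PP_d$ is not divisible by $Q$.

\begin{lemma}\label{regular}
For every $\tau>0$ there is $c>0$ such that, for all large $T$, at most $\tau T^{N_e}$ members of $\QQ(T)$ fail to be $c$-regular.
\end{lemma}

\begin{proof}
There are $\ll(T/m)^{N_e}$ members of $\QQ(T)$ with content $m$. As $N_e\geq3$, those with content greater than $1/c$ number $\ll c^2T^{N_e}$. We prove \eqref{reg} separately in two ranges of $\|P\|$. Since $n\geq2$,
\begin{equation}\label{room}
N_d-1\geq\tfrac12d(d+3)\geq d+1.
\end{equation}

\smallskip
\noindent{\bf Case I:} $\|P\|\geq T^{2/(d+3)}$. Let $a$ be the coefficient of $y_1^e$ in $Q$, so that $1\leq|a|\leq2T$. The division of $P$ by $Q$ takes at most $d$ steps, so $a^dP_Q$ is a non-zero integer polynomial. By \eqref{room},
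\[
\|P_Q\|\geq(2T)^{-d}\geq2^{-D}\big(T^{2/(d+3)}\big)^{1-N_d}\geq2^{-D}\min\{\|P\|,T\}^{1-N_d}.
\]
This holds for every $Q\in\QQ(T)$.

\smallskip
\noindent{\bf Case II:} $\|P\|<T^{2/(d+3)}$. Here we restrict to finitely many vertical lines. For $\gamma>0$ let $\mathcal A_\gamma$ be the set of $t\in[-R_1-1,R_1+1]$ such that
\[
|p(t)|<\gamma\|p\|^{-j-1}
\]
for some $j$ with $1\leq j\leq D$ and some non-zero $p\in\Z[x]$ of degree at most $j$. By Sprind\v zuk's theorem \cite{Sprindzuk}, the intersection of the sets $\mathcal A_\gamma$ has measure zero. Hence $|\mathcal A_\gamma|\to0$ as $\gamma\to0$. Let $\mathcal G=\{0,1,\dots,D\}^{n-1}$, which is a subset of $\Delta$. Call $Q$ \emph{exceptional} if
\begin{equation}\label{exceptional}
[u_Q(g)-T^{-2},\,u_Q(g)+T^{-2}]\subseteq\mathcal A_\gamma
\end{equation}
for some $g\in\mathcal G$.

Suppose that $Q$ is not exceptional. Since $P\neq0$, there is $g\in\mathcal G$ for which $p(x)=P(g,x)$ is not the zero polynomial. It has degree at most $d$, and $\|p\|\ll\|P\|$. There is $t\notin\mathcal A_\gamma$ with $|t-u_Q(g)|\leq T^{-2}$, and so
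\[
|p(u_Q(g))|\geq\gamma\|p\|^{-d-1}-O(\|p\|T^{-2}).
\]
In the present range $\|p\|^{d+2}T^{-2}\ll T^{-2/(d+3)}$, so the error term is negligible when $T$ is large in terms of $\gamma$. By \eqref{norms} and \eqref{room},
\[
\|P_Q\|\gg|p(u_Q(g))|\gg\gamma\|P\|^{-d-1}\geq\gamma\|P\|^{1-N_d}.
\]
This is \eqref{reg}, provided that $c$ is small in terms of $\gamma$.

It remains to count the exceptional polynomials. By Lemma~\ref{graph}(i), we have $|Q(g,t)|\leq2/T$ on the interval in \eqref{exceptional}. The number of $Q$ satisfying \eqref{exceptional} for a given $g$ is therefore at most
\begin{equation}\label{integral}
T^2\int_{\mathcal A_\gamma}\#\{Q\in\QQ(T):|Q(g,t)|\leq2/T\}\,dt.
\end{equation}
Fix all coefficients of $Q$ except those of $1$ and $x$, which can be done in $\ll T^{N_e-2}$ ways. Two polynomials that share these coefficients and are counted in the integrand differ by $b_0+b_1x$, where
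\begin{equation}\label{parallelogram}
|b_1|\leq T,\qquad|b_0+b_1t|\leq4/T.
\end{equation}
So the integrand is $\ll T^{N_e-2}\nu_T(t)$, where $\nu_T(t)$ is the number of integer points in the parallelogram \eqref{parallelogram}.

This parallelogram has area $16$. If its integer points are not collinear, Pick's formula gives $\nu_T(t)\leq34$. Otherwise they are multiples of one primitive vector. Hence, if $\nu_T(t)\geq2m+1\geq35$ and $T>4$, there are integers $b_0,b_1$ with
\[
1\leq b_1\leq T/m,\qquad|b_0+b_1t|\leq\frac{4}{mT}.
\]
For each $b_1$ this confines $t\in[-R_1-1,R_1+1]$ to a set of measure $\ll1/(mT)$. Thus $\nu_T\geq2m+1$ only on a subset of that interval of measure $\ll m^{-2}$, and so the integral of $\nu_T^{3/2}$ over the interval is $\ll1$. By H\"older's inequality, \eqref{integral} is $\ll|\mathcal A_\gamma|^{1/3}T^{N_e}$. Summing over $g\in\mathcal G$, and choosing first $\gamma$ and then $c$ small enough, we obtain the lemma.
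\end{proof}

\subsection{Distribution of the hypersurfaces}\label{distribution}
The next lemma is a ubiquity statement of the kind proved in \cite{Beresnevich,BBKM}. The shape of $Q$ is prescribed by inhomogeneous approximation, as in Davenport and Schmidt \cite{DS}.

\begin{lemma}\label{ubiquity}
For every $\tau>0$ there is $A\geq1$ such that the following holds for all large $T$. For every $(y,x)\in\Omega$ outside a set of measure at most $\tau$, there is $Q\in\QQ(T)$ with $|x-u_Q(y)|\leq AT^{-N_e}$.
\end{lemma}

\begin{proof}
Write $N=N_e$ and identify $\PP_e$ with $\Z^N$. Proposition~\ref{relative} applies to $\varphi_z(P)=P(z)$, with $K=\{0\}$ and with $1$ in place of $T$. Indeed, polynomials of degree at most $e$ are uniformly good by Lemma~\ref{brudnyi}, and $\sup_B|P|\gg\|P\|$. So there is $\delta=\delta(\tau)>0$ with the following property. For each $X\geq1$ and all $z\in\Omega$ outside a set of measure at most $\tau$, the convex body
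\[
\mathcal C=\{P\in\RR_e:\|P\|\leq X,\ |P(z)|\leq X^{1-N}\}
\]
has first minimum at least $\delta$. Its volume is $\gg1$, so its last minimum is $\ll\delta^{1-N}$ by Minkowski's second theorem. Hence $\RR_e=\PP_e+A_0\mathcal C$ for some $A_0=A_0(\tau)$.

Take $X=\kappa T/A_0$. For such a point $z=(y,x)$ put $\theta=x-y_1^e$, so that $|\theta|\leq\Theta$ and $F_\theta(z)=0$. Choose $Q\in\PP_e$ with $Q-TF_\theta\in A_0\mathcal C$. Then $Q\in\QQ(T)$ and $|Q(z)|\leq A_0X^{1-N}$. By Lemma~\ref{graph}(i) we have $|x-u_Q(y)|\leq2|Q(z)|/T$, and the lemma follows.
\end{proof}

Now fix in addition a rational number $v\geq N_e-1$, and put $r=T^{-v-1}$. For $y\in Y$ and $Q\in\QQ(T)$ consider the interval
\[
J_Q(y)=[u_Q(y)+r/2,\ u_Q(y)+r].
\]
Let $0<\eta\leq1$. We call $J_Q(y)$ a \emph{$(T,\eta)$-interval above $y$} if $Q$ has content at most $1/\eta$ and at least half, in measure, of the points $x\in J_Q(y)$ satisfy
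\begin{equation}\label{clean}
|P(y,x)|\geq\eta\|P\|^{1-N_d-1/D}\quad\text{for all }1\leq d\leq D\text{ and all }P\in\PP_d\text{ not divisible by }Q.
\end{equation}

\begin{proposition}\label{key}
For almost every $y\in Y$ the following holds. For every $\tau>0$ there are $A\geq1$, $\eta\in(0,1]$ and arbitrarily large $T$ such that every $x\in[-R,R]$ outside a set of measure at most $\tau$ lies within $AT^{-N_e}$ of a $(T,\eta)$-interval above $y$.
\end{proposition}

\begin{proof}
Fix $\tau>0$. Take $A$ from Lemma~\ref{ubiquity} with $\tau^2$ in place of $\tau$. Then take $c$ from Lemma~\ref{regular} with $\tau^2/A$ in place of $\tau$.

Let $Q\in\QQ(T)$ be $c$-regular and let $d\leq D$. We apply Proposition~\ref{relative} to the lattice $\PP_d$, with
\[
\varphi_{(y,s)}(P)=P(y,u_Q(y)+rs),
\]
and with $K$ the space of multiples of $Q$ in $\RR_d$. These functions are uniformly good by Lemma~\ref{graph}(iv). By Gauss's lemma, a non-zero element of $\PP_d\cap K$ is the product of the primitive part of $Q$ and an integer polynomial. Its norm is therefore $\gg cT$ by \eqref{gelfond}, which gives \eqref{hypa}. Taking $s=0$ and using \eqref{norms} and \eqref{reg}, we obtain \eqref{hypb}. None of the constants depends on $Q$ or $T$.

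By Proposition~\ref{relative}(ii), the set of $(y,s)\in Y\times[1/2,1]$ for which \eqref{clean} fails at $x=u_Q(y)+rs$ has measure $\ll_c\eta^{\beta}$, where $\beta=\alpha/N_D$. Let $\eta\leq c$. By Fubini's theorem, $J_Q(y)$ is a $(T,\eta)$-interval for all $y\in Y$ outside a set of measure $\ll_c\eta^\beta$.

Let $\mu_T(y)$ be the measure of the set of $x\in[-R,R]$ that are not within $(A+1)T^{-N_e}$ of a $(T,\eta)$-interval above $y$. Recall that $r\leq T^{-N_e}$. So for such an $x$, either $(y,x)$ lies in the exceptional set of Lemma~\ref{ubiquity}, or $|x-u_Q(y)|\leq AT^{-N_e}$ for some $Q\in\QQ(T)$ such that $J_Q(y)$ is not a $(T,\eta)$-interval. Separating the polynomials that are not $c$-regular from those that are, we find for all large $T$ that
\[
\int_Y\mu_T(y)\,dy\leq\tau^2+2AT^{-N_e}\Big(\frac{\tau^2}{A}T^{N_e}|Y|+O_c(\eta^\beta T^{N_e})\Big).
\]
If $\eta$ is small in terms of $\tau$, $A$ and $c$, the right-hand side is at most $(2+2|Y|)\tau^2$. By Fatou's lemma and Markov's inequality, $\liminf_{T\to\infty}\mu_T(y)<\tau$ for all $y\in Y$ outside a set of measure at most $(2+2|Y|)\tau$. Taking $\tau=2^{-j}$ for $j=1,2,\dots$ and applying the Borel--Cantelli lemma completes the proof.
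\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
There are countably many choices of $(R,e,D,v)$. So almost every $y\in\R^{n-1}$ satisfies the conclusion of Proposition~\ref{key} for all of them with $R\geq\max_i|y_i|$. Fix such a $y$ and a sequence $\ww$. We may assume that $I$ is compact, of length $\ell_0\leq1$. Fix $R\geq\max_i|y_i|$ with $I\subseteq[-R,R]$.

Choose positive integers $e_k\leq k$ such that every positive integer occurs infinitely often in the sequence $(e_k)$. Choose rational numbers $v_k$ with
\[
N_{e_k}-1\leq v_k\leq w_{e_k},
\]
such that, for each $d$, we have $v_k\to w_d$ as $k\to\infty$ through the indices with $e_k=d$. At stage $k$ we use the parameters $(R,e,D,v)=(R,e_k,k,v_k)$.

\smallskip
\noindent{\bf The construction.}
We define finite families $\II_k$ of $(T_k,\eta_k)$-intervals above $y$, of common length $\ell_k=\frac12T_k^{-v_k-1}$. Each $J\in\II_k$ comes with its polynomial $Q_J$ and with the set $S_J\subseteq J$ on which \eqref{clean} holds, so that $|S_J|\geq\ell_k/2$. We start with $\II_0=\{I\}$, $S_I=I$ and $X_0=1$.

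Suppose that $\II_{k-1}$ has been defined. Proposition~\ref{key} with $\tau=\ell_{k-1}/8$ provides $A_k$, $\eta_k$ and an unbounded set of values of $T$. Put
\[
X_k=\max\{X_{k-1}+1,\ \eta_k^{-k}\}.
\]
Choose $T_k$ from that unbounded set and put $\lambda_k=A_kT_k^{-N_{e_k}}$. We take $T_k$ so large that
\begin{equation}\label{large}
T_k^{1/k}\geq\frac{80A_k}{\eta_k\ell_{k-1}},
\end{equation}
which implies $\lambda_k\leq\ell_{k-1}/80$. If $k\geq2$, we also require the following of $T_k$.
\begin{itemize}
\item[$(\dagger)$] For every $J\in\II_{k-1}$, those inequalities \eqref{clean} of stage $k-1$ in which $\|P\|\leq X_k$ hold, with $\eta_{k-1}/2$ in place of $\eta_{k-1}$, at every $x$ within $2\lambda_k$ of $S_J$.
\end{itemize}
Only finitely many polynomials are involved, and they were determined before $T_k$. So $(\dagger)$ holds for large $T_k$ by uniform continuity.

Let $J\in\II_{k-1}$. Consider the points of $S_J$ that are at distance at least $2\lambda_k$ from the endpoints of $J$ and within $\lambda_k$ of a $(T_k,\eta_k)$-interval. They form a set of measure at least
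\[
\tfrac12\ell_{k-1}-\tfrac18\ell_{k-1}-4\lambda_k\geq\tfrac14\ell_{k-1}.
\]
This set therefore contains
\[
m_k=\Big\lfloor\frac{\ell_{k-1}}{40\lambda_k}\Big\rfloor\geq2
\]
points at mutual distances at least $5\lambda_k$. For each of these points select a $(T_k,\eta_k)$-interval within $\lambda_k$ of it. Since $\ell_k\leq\lambda_k$, the whole interval lies within $2\lambda_k$ of the point. Hence the selected intervals are contained in $J$, lie within $2\lambda_k$ of $S_J$, and are separated by gaps of length at least $\lambda_k$. Let $\II_k$ consist of the intervals selected for all $J\in\II_{k-1}$, and put
\[
\mathcal K=\bigcap_{k\geq0}\bigcup_{J\in\II_k}J.
\]
This is a non-empty compact subset of $I$.

\smallskip
\noindent{\bf The dimension.}
We have $\lambda_{k+1}<\ell_k\leq\lambda_k$ and $m_k\lambda_k\geq\ell_{k-1}/80$. With \eqref{large} this gives
\[
m_k\geq T_k^{N_{e_k}-1/k},\qquad m_{k+1}\lambda_{k+1}\geq\tfrac1{160}T_k^{-v_k-1}.
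\]
Since $T_k\to\infty$, Lemma~\ref{cantor} yields
\[
\dimH\mathcal K\geq\liminf_{k\to\infty}\frac{(N_{e_k}-1/k)\log T_k}{(v_k+1)\log T_k+\log160}=\liminf_{k\to\infty}\frac{N_{e_k}}{v_k+1}\geq\sigma(\ww).
\]

\smallskip
\noindent{\bf The exponents.}
Let $x\in\mathcal K$ and $\xi=(y,x)$. Let $J$ be the member of $\II_k$ containing $x$, and let $Q_k$ be the primitive part of $Q_J$. It is irreducible of degree $e_k$. By Lemma~\ref{graph}(i),
\[
\tfrac14T_k^{-v_k}\leq|Q_J(\xi)|\leq2T_k^{-v_k}.
\]
By \eqref{large}, the content of $Q_J$ is at most $T_k^{1/k}$. Hence $\|Q_k\|\to\infty$. Moreover, as $k\to\infty$ through the indices with $e_k=d$,
\begin{equation}\label{Qk}
\|Q_k\|=T_k^{1+o(1)},\qquad|Q_k(\xi)|=T_k^{-v_k+o(1)},\qquad0<\dist(\xi,Z(Q_k))\leq T_k^{-v_k-1}.
\end{equation}
In particular $\omega_{=d}^*(\xi)\geq w_d$.

The point $x$ also lies in a member of $\II_{k+1}$ contained in $J$, so $(\dagger)$ at stage $k+1$ applies to it. For $\|P\|\geq X_k$ we have $\eta_k\geq\|P\|^{-1/k}$. Thus, for $d\leq k$,
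\begin{equation}\label{others}
|P(\xi)|\geq\tfrac12\|P\|^{1-N_d-2/k}\quad\text{if }P\in\PP_d,\ \ X_k\leq\|P\|\leq X_{k+1}\ \text{ and }\ Q_k\nmid P.
\end{equation}
The ranges $[X_k,X_{k+1}]$ cover all large heights. A fixed non-zero integer polynomial $P$ is divisible by $Q_k$ for only finitely many $k$. Applying \eqref{others} to a large integer multiple of $P$, we see that $P(\xi)\neq0$. So $\xi$ is free.

Finally, let $P$ be irreducible of degree $d$ and of large height, and choose $k$ with $X_k\leq\|P\|\leq X_{k+1}$. Either \eqref{others} applies to $P$, or $P=\pm Q_k$ and $e_k=d$, in which case \eqref{Qk} applies. It follows that
\[
\omega_{=d}(\xi)\leq\max\{N_d-1,w_d\}=w_d.
\]
Since $\omega_{=d}^*(\xi)\leq\omega_{=d}(\xi)$, both exponents equal $w_d$. Thus $(y,x)\in E_{=}(\ww)$ for every $x\in\mathcal K$, and the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thm2}}
The lower bound follows from Theorem~\ref{thm3} and Lemma~\ref{slicing}, applied in a box contained in $U$. For the upper bound we show that
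\begin{equation}\label{upper}
\dimH\{\xi\in\R^n:\omega_d^*(\xi)>w\}\leq n-1+\frac{N_d}{w+1}\qquad(d\geq1,\ w>0).
\end{equation}
Fix a ball $V\subset\R^n$. By Wongkew's theorem \cite{Wongkew}, for non-zero $P\in\RR_d$ and $0<\delta\leq1$, the $2\delta$-neighbourhood of $Z(P)$ meets any fixed ball in a set of measure $\ll\delta$, uniformly in $P$. On taking a maximal $\delta$-separated subset, we see that the points of $V$ within $\delta$ of $Z(P)$ can be covered by $\ll\delta^{1-n}$ balls of radius $\delta$. Here the constants depend on $n$, $d$ and $V$.

Take $\delta=H(P)^{-w-1}$ for each non-zero $P\in\PP_d$. Every $\xi\in V$ with $\omega_d^*(\xi)>w$ lies in infinitely many of the resulting balls. There are $\ll h^{N_d-1}$ polynomials of height $h$, so the sum of the $s$-th powers of the radii is
\[
\ll\sum_{h=1}^\infty h^{N_d-1}h^{-(w+1)(s-n+1)}.
\]
This converges for $s>n-1+N_d/(w+1)$. For such $s$ the set of these $\xi$ has $\HH^s$-measure zero, and \eqref{upper} follows.

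On $E_{=}(\ww)$ we have $\omega_d^*\geq\omega_{=d}^*=w_d$. Letting $w$ increase to $w_d$ in \eqref{upper} and taking the infimum over $d$, we obtain $\dimH E_{=}(\ww)\leq n-1+\sigma(\ww)$. \qed

\subsection{Proof of Theorem~\ref{thm1} and Corollary~\ref{cor1}}
The necessity of \eqref{admissible} was noted in Section~\ref{intro}. Conversely, let $\ww$ satisfy \eqref{admissible} and let $\xi\in E_{=}(\ww)$. Clearly $\omega_d(\xi)\geq\omega_d^*(\xi)\geq w_d$.

Suppose that $w_d<w<\infty$. As $\ww$ is non-decreasing and $\xi$ is free, we have $|S(\xi)|\gg\|S\|^{-w}$ for all irreducible $S$ of degree between $1$ and $d$, with a constant depending on $\xi$, $d$ and $w$. Write a non-zero $P\in\PP_d$ as $aS_1\cdots S_j$, where $a\in\Z$ and the $S_i$ are irreducible and non-constant. By \eqref{gelfond},
\[
|P(\xi)|\gg(\|S_1\|\cdots\|S_j\|)^{-w}\gg\|P\|^{-w}.
\]
Hence $\omega_d(\xi)\leq w_d$, and so $E_{=}(\ww)\subseteq E(\ww)$. The lower bound for the dimension, and with it the existence of $\xi$, now follow from Theorem~\ref{thm2}. The upper bound follows from \eqref{upper} as before.

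Corollary~\ref{cor1} is obtained by taking $w_d=\theta N_d-1$ in (i) and $w_d=\theta_dN_d-1$ in (ii). In (iii) we take $w_d=N_d-1$ for $d<m$ and $w_d=\infty$ for $d\geq m$. \qed

\begin{thebibliography}{99}

\bibitem{BakerSchmidt} A. Baker and W. M. Schmidt, \emph{Diophantine approximation and Hausdorff dimension}, Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem{RCBaker} R. C. Baker, \emph{On approximation with algebraic numbers of bounded degree}, Mathematika \textbf{23} (1976), 18--31.

\bibitem{Beresnevich} V. Beresnevich, \emph{On approximation of real numbers by real algebraic numbers}, Acta Arith. \textbf{90} (1999), 97--112.

\bibitem{BBKM} V. Beresnevich, V. Bernik, D. Kleinbock and G. Margulis, \emph{Metric Diophantine approximation: the Khintchine--Groshev theorem for non-degenerate manifolds}, Mosc. Math. J. \textbf{2} (2002), 203--225.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no. 846.

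\bibitem{Bernik} V. I. Bernik, \emph{Application of the Hausdorff dimension in the theory of Diophantine approximations}, Acta Arith. \textbf{42} (1983), 219--253.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BdS} E. Breuillard and N. de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem{Brudnyi} A. Brudnyi, \emph{Local inequalities for plurisubharmonic functions}, Ann. of Math. (2) \textbf{149} (1999), 511--533.

\bibitem{Bugeaud03} Y. Bugeaud, \emph{Mahler's classification of numbers compared with Koksma's}, Acta Arith. \textbf{110} (2003), 89--105.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

\bibitem{DS} H. Davenport and W. M. Schmidt, \emph{Approximation to real numbers by algebraic integers}, Acta Arith. \textbf{15} (1969), 393--416.

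\bibitem{DD} H. Dickinson and M. M. Dodson, \emph{Extremal manifolds and Hausdorff dimension}, Duke Math. J. \textbf{101} (2000), 271--281.

\bibitem{Falconer} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, second ed., Wiley, 2003.

\bibitem{Huang} J.-J. Huang, \emph{Extremal affine subspaces and Khintchine--Jarn\'ik type theorems}, arXiv:2208.04255.

\bibitem{Kleinbock} D. Kleinbock, \emph{Extremal subspaces and their submanifolds}, Geom. Funct. Anal. \textbf{13} (2003), 437--466.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

\bibitem{Koksma} J. F. Koksma, \emph{\"Uber die Mahlersche Klasseneinteilung der transzendenten Zahlen und die Approximation komplexer Zahlen durch algebraische Zahlen}, Monatsh. Math. Phys. \textbf{48} (1939), 176--189.

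\bibitem{KPW} S. Kristensen, S. H. Pedersen and B. Weiss, \emph{Some remarks on Mahler's classification in higher dimension}, arXiv:1606.06064.

\bibitem{Mahler} K. Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus. I, II}, J. Reine Angew. Math. \textbf{166} (1932), 118--150.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{deSaxce} N. de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. \textbf{17} (2023), 993--1003.

\bibitem{Schleischitz} J. Schleischitz, \emph{Diophantine approximation in prescribed degree}, arXiv:1701.01129.

\bibitem{SchmidtT} W. M. Schmidt, \emph{$T$-numbers do exist}, Symposia Mathematica, Vol. IV (Rome, 1968/69), Academic Press, 1970, 3--26.

\bibitem{Schmidt06} W. M. Schmidt, \emph{Mahler and Koksma classification of points in $\R^n$ and $\C^n$}, Funct. Approx. Comment. Math. \textbf{35} (2006), 307--319.

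\bibitem{Schmidt07} W. M. Schmidt, \emph{Diophantine approximation by algebraic hypersurfaces and varieties}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2221--2241.

\bibitem{Sprindzuk} V. G. Sprind\v zuk, \emph{Mahler's problem in metric number theory}, Translations of Mathematical Monographs 25, American Mathematical Society, 1969.

\bibitem{Wongkew} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\bibitem{Yu} K. R. Yu, \emph{A generalization of Mahler's classification to several variables}, J. Reine Angew. Math. \textbf{377} (1987), 113--126.

\end{thebibliography}

\end{document}
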